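\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{{\rm E}}
\newcommand{\PP}{{\rm P}}

\title{The range of universality for Betti numbers\\ of random linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farber showed that, in a fixed degree and under a bound on the density of the bar lengths, the average Betti numbers of planar and spatial polygon spaces have universal asymptotic values. We determine how far this phenomenon extends. For spatial linkages we give a necessary and sufficient condition which applies to arbitrary distributions of generic lengths and to any growing range of degrees. For planar linkages we give such a condition for a class containing all of Farber's measures, and for arbitrary measures when the range approaches the middle dimension. We also find the optimal exponential rate in Farber's estimate, and we characterize the measures for which the average total Betti number has the leading term he proposed.
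\end{abstract}

\section{Introduction}

The shapes of a closed chain of $n$ bars with lengths $\ell=(l_1,\dots,l_n)$, in space and in the plane, form the polygon spaces
\begin{align*}
N_\ell&=\Big\{(\mathbf u_i)\in (S^2)^n;\ \sum l_i\mathbf u_i=0\Big\}\big/{\rm SO}(3),\\
M_\ell&=\Big\{(\mathbf u_i)\in (S^1)^n;\ \sum l_i\mathbf u_i=0\Big\}\big/{\rm SO}(2).
\end{align*}
After rescaling, $\ell$ lies in the simplex $\Delta^{n-1}=\{l_i>0,\ \sum l_i=1\}$. Suppose that $\ell$ is random, with distribution $\nu_n$, and put
$$F_p=\sum_{i=0}^p\binom{n-1}{i}.$$
Farber \cite{F} proved that if $p$ is fixed and the sequence $\nu_n$ is \emph{admissible} (see \S\ref{results}), then for some $C>0$ and $a<1$
\begin{equation}\label{farber}
\big|\E\, b_{2p}(N_\ell)-F_p\big|<Ca^n,\qquad
\Big|\E\, b_p(M_\ell)-\binom{n-1}{p}\Big|<Ca^n .
\end{equation}
His proof rests on the convex domain $\Gamma_p\subset\Delta^{n-1}$ in which any $p$ bars make up less than half of the perimeter. On $\Gamma_{p+2}$ both Betti numbers take exactly their universal values.

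In this paper we let the degree grow and ask for which measures the universal values remain asymptotically correct. The vector $\ell$ need not lie in $\Gamma_p$; what matters is its distance from $\Gamma_p$. For $p$ of order $n$ we prove that \emph{the Betti numbers of $N_\ell$ are universal below degree $2p$ if and only if}
$${\rm dist}(\ell,\Gamma_p)=o\big(1-2p/n+n^{-1/2}\big)\quad\mbox{\emph{in probability}.}$$
A second criterion covers $p=o(n)$. We assume no density, independence, symmetry or moments. In the plane there is one further source of universality, a cancellation which occurs when the longest bar is small compared with the spread of the lengths.

For densities bounded by $Ab^n$, where $1\le b<2$, we obtain two sharp thresholds. Let $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$. The estimates (\ref{farber}) extend to $p\le\alpha n$, for all such densities, exactly when $be^{2H(\alpha)}<2$. The relative errors are exponentially small exactly when $\alpha<1-b/2$.

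We now describe earlier work. The Betti numbers of $N_\ell$ were computed by Klyachko \cite{Kl} and by Hausmann and Knutson \cite{HK}, and those of $M_\ell$ by Farber and Sch\"utz \cite{FS}. Farber and Kappeler \cite{FK} proved the planar estimate (\ref{farber}) for two particular measures. The results closest to ours are due to Dombry and Mazza \cite{DM}, who treat independent, identically distributed lengths with a finite exponential moment. For these they obtain the universal asymptotics when $\limsup p/n<1/2$, the asymptotics for $p=n/2+O(\sqrt n)$, and the value $2^{n-1}(1+o(1))$ for the average total Betti number of $M_\ell$. Corollary \ref{iid} replaces their moment assumption by necessary and sufficient conditions.

Like \cite{DM}, we read the formulas for Betti numbers as statements about sampling without replacement. The idea of splitting the coefficients of a random sum into a part controlled in $\ell^1$ and a part controlled in $\ell^2$, which lies behind our distance criterion, is taken from Montgomery-Smith \cite{MS}. The relation between polygon spaces and Boolean threshold functions, used in \S\ref{total}, is discussed by Hausmann \cite{H}.

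\section{Statements of the main results}\label{results}

Write $\ell(J)=\sum_{i\in J}l_i$, and likewise for other vectors. A set $J\subset\{1,\dots,n\}$ is \emph{long} if $\ell(J)>1/2$ and \emph{short} if $\ell(J)<1/2$. The vector $\ell$ is \emph{generic} if every set is long or short. Throughout, $\ell$ is generic and $\nu_n$ is a probability measure on the set of generic vectors. Since the order of the bars is irrelevant, we number them so that
$$l_1\ge l_2\ge\dots\ge l_n$$
unless stated otherwise. Let $\|\cdot\|$ be the Euclidean norm, let $\ell^*=(1/n,\dots,1/n)$, and for $p<n/2$ put
$$\sigma=\|\ell-\ell^*\|,\qquad d_p={\rm dist}(\ell,\Gamma_p).$$
Then
\begin{equation}\label{basic}
d_p\le\sigma,\qquad \sigma^2+1/n=\|\ell\|^2\le l_1 .
\end{equation}

Let $\mu_n$ be the normalized Lebesgue measure on $\Delta^{n-1}$. As in \cite{F}, the sequence $\nu_n$ is \emph{admissible} if $\nu_n=f_n\mu_n$ and for every $P\ge1$ there are $A>0$ and $0<b<2$ such that $f_n\le Ab^n$ on $\Lambda_P=\{l_1\ge 1/(2P)\}$ for all $n$. We call $\nu_n$ \emph{tame} if $\nu_n(\Gamma_K)\to1$ for every fixed $K$. Admissible sequences are tame, see Corollary \ref{linear}.

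We study the relative errors
$$\delta^N_q=1-\frac{b_{2q}(N_\ell)}{F_q},\qquad
\delta^M_q=1-\frac{b_q(M_\ell)}{\binom{n-1}{q}}.$$
By Poincar\'e duality it suffices to consider $q\le(n-3)/2$. Let $p=p_n\le (n-3)/2$ be integers tending to infinity, and put
$$w=\min\{p,\ n-2p+\sqrt n\}.$$

\begin{definition}\label{univ}
The sequence $\nu_n$ is \emph{$N$-universal below $p$} if, for every $0<\varepsilon<1$,
$$\E\max_{0\le q\le p-\varepsilon w}|\delta^N_q|\to0 .$$
It is \emph{$M$-universal below $p$} if the same holds for $\delta^M_q$.
\end{definition}

We shall see that the relative errors never exceed $4$ in absolute value. Universality therefore gives the asymptotics of all moments of the Betti numbers as well. The margin $\varepsilon w$ leaves out the degrees in which the transition takes place. The last assertion of Theorem \ref{expo} shows that the criteria below would be false without a margin.

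To treat small degrees we need two more quantities. For $i\ge2$ let $t_i=\min\{1,\,l_i/(1/2-l_1)\}$ if $l_1<1/2$, and let $t_i=1$ otherwise. Put $T_1=\sum t_i$ and $T_2=\sum t_i^2$.

\begin{theorem}\label{spatial}
Let $\nu_n$ be an arbitrary sequence of measures.

{\rm(a)} If $\liminf p/n>0$, then $\nu_n$ is $N$-universal below $p$ if and only if
$$nd_p/w\to0\quad\mbox{in probability.}$$

{\rm(b)} If $p/n\to0$, then $\nu_n$ is $N$-universal below $p$ if and only if
\begin{equation}\label{sparsecrit}
\Big(\frac pn\,T_1-1\Big)_++\frac pn\,T_2\to0\quad\mbox{in probability.}
\end{equation}

In both cases the condition already follows if $\E\, b_{2q}(N_\ell)\sim F_q$ for $q=\lfloor p-\varepsilon w\rfloor$ and every $0<\varepsilon<1$.
\end{theorem}

The theorem also holds along subsequences, so its two cases cover every sequence $p_n\to\infty$.

\begin{theorem}\label{planar}
Suppose that $\nu_n$ is tame or that $p/n\to1/2$.

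{\rm(a)} If $\liminf p/n>0$, then $\nu_n$ is $M$-universal below $p$ if and only if
$$\min\{nd_p/w,\ l_1/\sigma\}\to0\quad\mbox{in probability.}$$

{\rm(b)} If $p/n\to0$, then $\nu_n$ is $M$-universal below $p$ if and only if (\ref{sparsecrit}) holds.

The condition in {\rm(a)} is sufficient without the initial assumption.
\end{theorem}

Tameness cannot be omitted in (b). Vectors proportional to $(1,1,1,\eta,\dots,\eta)$ with $n\eta<1$ satisfy (\ref{sparsecrit}), but $b_q(M_\ell)=2\binom{n-3}{q}$ for them \cite[Example 2]{FS}.

The ratio $l_1/\sigma$ enters through an estimate which includes the middle degrees.

\begin{theorem}\label{uniform}
There is an absolute constant $C$ such that $|\delta^M_q|\le C\,l_1/\sigma$ for every generic $\ell\ne\ell^*$ and every $0\le q\le(n-3)/2$.
\end{theorem}

The criteria are simplest in degrees proportional to $n$. Let $s(\nu)$ be the infimum of the numbers $s>0$ such that $\nu_n(l_1+\dots+l_K>s)\to0$ for every fixed $K$. It measures the share of the perimeter that boundedly many bars can carry.

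\begin{corollary}\label{linear}
Let $0<\alpha<1/2$.

{\rm(i)} The sequence $\nu_n$ is $N$-universal below $\lfloor\alpha n\rfloor$ if and only if $(1-\alpha)(1-s(\nu))\ge1/2$. For tame sequences the same is true of $M$-universality.

{\rm(ii)} For an arbitrary sequence, either kind of universality holds below $\lfloor\alpha n\rfloor$ for all $\alpha<1/2$ if and only if $l_1\to0$ in probability.

{\rm(iii)} An admissible sequence is tame, and it is $N$- and $M$-universal below every $p=o(n)$. If one constant $b\in[1,2)$ serves for all $P$, it is $N$- and $M$-universal below $\lfloor\alpha n\rfloor$ whenever $\alpha\le1-b/2$.
\end{corollary}

Next we turn to exponential error terms. Given $1\le b<2$, call a sequence $\nu_n=f_n\mu_n$ \emph{$b$-bounded} if $f_n\le Ab^n$ on $\Delta^{n-1}$ for some $A$. Such sequences are admissible.

\begin{theorem}\label{expo}
Let $1\le b<2$, $0<\alpha<1/2$ and $a=be^{2H(\alpha)}/2$.

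{\rm(a)} For every $b$-bounded sequence there is $C$ such that, for large $n$ and all $p\le\alpha n$,
$$\E\,\big|b_{2p}(N_\ell)-F_p\big|\le Ca^n,\qquad
\E\,\Big|b_p(M_\ell)-\binom{n-1}{p}\Big|\le Ca^n .$$
Conversely, for each of the two left-hand sides in (\ref{farber}) there is a $b$-bounded sequence which makes it at least $e^{-o(n)}\min\{1,a^n\}$ at $p=\lfloor\alpha n\rfloor$.

{\rm(b)} If $\alpha<1-b/2$, then $\E\max_{q\le\alpha n}(|\delta^N_q|+|\delta^M_q|)$ is exponentially small for every $b$-bounded sequence. If $\alpha\ge1-b/2$, there is a $b$-bounded sequence for which, at $p=\lfloor\alpha n\rfloor$, the ratios $\E\,b_{2p}(N_\ell)/F_p$ and $\E\,b_p(M_\ell)/\binom{n-1}{p}$ tend to $0$ when $\alpha>1-b/2$ and to $1/2$ when $\alpha=1-b/2$.
\end{theorem}

For $b=1$ the condition $a<1$ reads $\alpha<0.1100\ldots$ Part (b) shows that both ranges in Corollary \ref{linear}(iii) are optimal; for the first, let $b\to2$. The proof also gives an exact formula for the Lebesgue measure:
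\begin{equation}\label{exact}
\int b_{2p}(N_\ell)\,d\mu_n=2^{1-n}F_p\,F_{n-3-p},\qquad 0\le p\le n-3 .
\end{equation}
Total Betti numbers and independent lengths are treated in \S\ref{total}.

\section{Counting long subsets}\label{count}

In this section probabilities refer to a random subset $J$, the vector $\ell$ being fixed. Let $L_k$ be the number of long $k$-sets and let $\lambda_k=L_k/\binom nk$. Let $u_q$ be the proportion of long sets among the $(q+1)$-sets containing $1$. Let $v_q$ be their proportion among the $(q+2)$-sets not containing $1$. All three sequences of proportions are nondecreasing, because supersets of long sets are long.

Let $a_j$ be the number of short $(j+1)$-sets containing $1$. By \cite[Corollary 4.3]{HK} and \cite{FS}, in the form recalled in \cite{F},
$$b_{2q}(N_\ell)=\sum_{j=0}^q(a_j-a_{n-2-j}),\qquad b_q(M_\ell)=a_q+a_{n-3-q}.$$
Taking complements, $a_{n-2-j}$ counts the long $(j+1)$-sets not containing $1$. Hence
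\begin{equation}\label{betti}
b_{2q}(N_\ell)=F_q-\sum_{k=1}^{q+1}L_k,\qquad \delta^M_q=u_q-\rho_qv_q,
\end{equation}
where
\begin{equation}\label{rho}
\rho_q=\frac{(n-1-q)(n-2-q)}{(q+1)(q+2)}=1+\frac{n(n-3-2q)}{(q+1)(q+2)} .
\end{equation}
In particular $0\le\delta^N_q\le1$.

Since $L_k=\binom{n-1}{k-1}\frac nk\lambda_k$, the number $\delta^N_q$ is a weighted average of the numbers $\frac nk\lambda_k$ with $k\le q+1$. Also $u_q\le L_{q+1}/\binom{n-1}{q}$ and $\rho_qv_q\le L_{q+2}/\binom{n-1}{q}$. It follows that
\begin{equation}\label{master}
\max\{\delta^N_q,|\delta^M_q|\}\le2\max_{1\le k\le q+2}(n/k)^2\lambda_k .
\end{equation}

\begin{lemma}\label{sparse}
{\rm(i)} If $r\ge2$, $\eta>0$ and $l_1+\dots+l_{r-1}\le1/2-\eta$, then $\lambda_k\le2\eta^{1-r}(k/n)^r$.

{\rm(ii)} One always has $v_q\le\frac{4(q+1)(q+2)}{(n-1)(n-2)}$, and hence $|\delta^M_q|\le4$.

{\rm(iii)} If $\ell\in\Gamma_3$, then $v_q\le72\big(\frac{q+2}{n-1}\big)^3$.
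\end{lemma}

\begin{proof}
Let $\Pi_r(J)$ be the sum of $l_{i_1}\cdots l_{i_r}$ over ordered $r$-tuples of distinct elements of $J$.

(i) Summing over $i_r,\dots,i_1$ in turn gives $\Pi_r(J)\ge\eta^{r-1}/2$ for long $J$. The mean of $\Pi_r(J)$ over all $k$-sets is at most $(k/n)^r$. Apply Markov's inequality.

(ii) Put $x=l_3+\dots+l_n\le1-2l_2$. A long set $J$ not containing $1$ has $\Pi_2(J)\ge\frac12(\frac12-l_2)\ge x/4$. On the other hand $\Pi_2(\{2,\dots,n\})\le2l_2x+x^2\le x$. Apply Markov's inequality to the $(q+2)$-subsets of $\{2,\dots,n\}$. By (\ref{rho}) this gives $\rho_qv_q\le4$.

(iii) Here $l_2+l_3\le1/3$. Repeat the proof of (i) within $\{2,\dots,n\}$, with $r=3$ and $\eta=1/6$.
\end{proof}

If $J$ is a uniformly chosen $k$-subset of an $m$-set and the numbers $z_i$ have mean $\bar z$, then $\E\,z(J)=k\bar z$ and
\begin{equation}\label{var}
{\rm Var}\,z(J)=\frac{k(m-k)}{m(m-1)}\sum(z_i-\bar z)^2\le\frac km\sum(z_i-\bar z)^2\le\frac km\sum z_i^2 .
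\end{equation}

\begin{lemma}\label{cheb}
For $k<p<n/2$ one has
$$l_1+\dots+l_k\le\frac12-\frac{p-k}{2n}+\sqrt k\,d_p,\qquad
\lambda_k\le2\Big(\frac{nd_p}{p-k}\Big)^2 .$$
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma_p$. Its $n-p$ smallest coordinates add up to more than $1/2$, so each of its $p$ largest coordinates exceeds $1/(2n)$. Thus $\gamma(J)\le\frac12-\frac{p-k}{2n}$ for every $k$-set $J$. The first inequality follows by Cauchy--Schwarz. For the second, note that $z=\ell-\gamma$ has mean zero and that $z(J)>\frac{p-k}{2n}$ if $J$ is long. Apply Chebyshev's inequality with (\ref{var}), and take the infimum over $\gamma$.
\end{proof}

To bound the number of long sets from below we need the possible limit laws of $\ell(J)$. Limits of the following form appear in Kallenberg's work \cite{Ka}. We include a proof, based on H\'ajek's coupling \cite{Ha}.

Consider a sequence of vectors $\ell\in\Delta^{n-1}$. Put $\tau=\|\ell\|$ and $\hat l_i=(l_i-1/n)/\tau$, and note that $n\tau\ge\sqrt n$. After passing to a subsequence there are numbers $y_1\ge y_2\ge\dots\ge0$ and $\kappa\ge0$ with
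\begin{equation}\label{limits}
\hat l_i\to y_i\ \mbox{ for each } i,\qquad \sigma^2/\tau^2\to\kappa^2+\sum y_i^2 .
\end{equation}
For $0<\beta<1$ define
$$Z_\beta=\sum_i y_i(\xi_i-\beta)+\kappa\sqrt{\beta(1-\beta)}\,G .$$
Here the $\xi_i\in\{0,1\}$ have mean $\beta$, the variable $G$ is standard normal, and all are independent.

\begin{proposition}\label{limit}
Assume (\ref{limits}). If $J$ is a uniformly chosen $k$-set and $k/n\to\beta\in(0,1)$, then $\big(\mathbf 1_{1\in J},\,(\ell(J)-k/n)/\tau\big)$ converges in law to $(\xi_1,Z_\beta)$.
\end{proposition}

\begin{proof}
Let $J$ and $J'$ consist of the first $k$ and the first $k'$ terms of a random permutation, where $k'$ is an independent binomial variable with parameters $n$ and $k/n$. Then $J'$ contains the indices independently, each with probability $k/n$. Given $k'$, the symmetric difference of $J$ and $J'$ is a uniformly chosen set of size $|k-k'|$. It contains $1$ with probability tending to zero, and by (\ref{var})
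$$\E\big(\hat l(J)-\hat l(J')\big)^2\le\E|k-k'|/n\to0 .$$
So we may replace $\hat l(J)$ by $\hat l(J')=\sum\hat l_i(\mathbf 1_{i\in J'}-k/n)$.

Choose $K\to\infty$ so slowly that $\sum_{i\le K}(\hat l_i-y_i)^2\to0$. The sum of the first $K$ terms converges in law, jointly with $\mathbf 1_{1\in J'}$, to $\sum y_i(\xi_i-\beta)$. The other terms are independent of these. Their coefficients satisfy $\sum_{i>K}\hat l_i^2\to\kappa^2$ and $|\hat l_i|\le K^{-1/2}+n^{-1/2}$, so the central limit theorem gives the Gaussian part.
\end{proof}

\begin{proposition}\label{far}
Suppose that $\liminf p/n>0$ and $\liminf nd_p/w>0$ for a sequence of vectors. Along a subsequence, (\ref{limits}) holds, there are finite limits
$$\frac pn\to\alpha,\qquad\tau\to\tau_\infty,\qquad\frac{w}{n\tau}\to\omega,\qquad\frac{1/2-p/n}{\tau}\to z,$$
and
\begin{equation}\label{alt}
\kappa>0\qquad\mbox{or}\qquad(1-\alpha)\sum y_i>z .
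\end{equation}
If $\tau_\infty=0$, then $\alpha=1/2$. If $\tau_\infty>0$, then $\kappa=0$, and the numbers $x_i=\lim l_i=\tau_\infty y_i$ satisfy
\begin{equation}\label{macro}
(1-\alpha)\Big(1-\sum x_i\Big)<1/2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $p/n$ is bounded below, $w$ has the same order as $n-2p+\sqrt n$. Since $d_p\le\tau$, we have $w=O(n\tau)$. So the limits exist along a subsequence and are finite.

Suppose that (\ref{alt}) fails. We show that $n\tau=O(w)$ and $d_p=o(\tau)$, which contradicts the hypothesis. If $z=0$, then all $y_i$ vanish and $d_p\le\sigma=o(\tau)$. By (\ref{basic}), $n\tau\sim\sqrt n=O(w)$.

If $z>0$, then $n\tau=O(n-2p)=O(w)$. Fix $K$ and $0<\eta<1$, and put
$$y'=(1-\eta)(y_1,\dots,y_K,0,\dots,0),\quad Y=\sum y_i',\quad\gamma=\tau y'+(1-\tau Y)\ell^* .$$
As $(1-\alpha)Y<z$, we have $\tau Y+(1-\tau Y)p/n<1/2$ for large $n$. This implies $\tau Y<1$, and the left-hand side is the sum of the $p$ largest coordinates of $\gamma$. Hence $\gamma\in\Gamma_p$. Because $\kappa=0$, the vectors $\hat l$ converge to $y$ in norm, so $\|\ell-\gamma\|/\tau\to\|y-y'\|$. This limit is arbitrarily small for suitable $K$ and $\eta$. Thus $d_p=o(\tau)$, and (\ref{alt}) is proved.

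If $\tau_\infty=0$, the finiteness of $z$ gives $\alpha=1/2$. If $\tau_\infty>0$, then $\kappa=0$ because $\sum_{i>K}(l_i-1/n)^2\le1/K+1/n$. Multiplying the inequality in (\ref{alt}) by $\tau_\infty$ gives (\ref{macro}).
\end{proof}

We shall use (\ref{alt}) in the following form: there is $z'>z$ such that
\begin{equation}\label{pos}
\PP(Z_\beta>z')>0\qquad\mbox{for all }0<\beta\le\alpha .
\end{equation}
This is clear if $\kappa>0$. Otherwise choose $K$ and $z'$ with $(1-\alpha)(y_1+\dots+y_K)>z'>z$. With positive probability $\xi_1=\dots=\xi_K=1$ and the rest of the series, which has mean zero, is nonnegative.

\section{Proof of Theorem \ref{spatial}}\label{proof1}

We first reduce to deterministic vectors.

\begin{lemma}\label{reduce}
Let $X_n,Y_n\ge0$ be measurable functions of a generic vector in $\Delta^{n-1}$. Suppose that $X_n\to0$ implies $Y_n\to0$ along every sequence of vectors with $n\to\infty$. Then for any measures $\nu_n$ the same implication holds for convergence in probability.
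\end{lemma}

\begin{proof}
For each $\eta>0$ there are $\eta'>0$ and $n_0$ such that $\{Y_n\ge\eta\}\subset\{X_n\ge\eta'\}$ for $n\ge n_0$. Otherwise we could select a sequence violating the hypothesis.
\end{proof}

Since the relative errors are bounded, universality means that
$$\sum_{r\ge2}2^{-r}\max_{q\le p-w/r}|\delta_q|\to0$$
in probability. Since $\delta^N_q\ge0$, the hypothesis in the last sentence of the theorem implies that $\sum_{r\ge2}2^{-r}\delta^N_{\lfloor p-w/r\rfloor}\to0$ in probability. By Lemma \ref{reduce} it is therefore enough to treat a deterministic sequence of vectors, with $\varepsilon$ of the form $1/r$.

\begin{proof}[Proof of {\rm(a)}]
Suppose that $nd_p/w\to0$. Then $d_p\to0$, and by Lemma \ref{cheb} we have $\limsup(l_1+l_2)<1/2$. Lemma \ref{sparse}(i) gives $\lambda_k\le C(k/n)^3$, whence $(n/k)^2\lambda_k\le C^{2/3}\lambda_k^{1/3}$. By Lemma \ref{cheb} again, $\lambda_k\to0$ uniformly in $k\le p-\varepsilon w+2$. Now (\ref{master}) yields both $N$- and $M$-universality below $p$.

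Conversely, suppose that $nd_p/w$ does not tend to zero, and pass to a subsequence as in Proposition \ref{far}. Choose $\varepsilon\le1/4$ with $z+2\varepsilon\omega\le z'$, and put
$$k=\lfloor p-2\varepsilon w\rfloor,\qquad q=\lfloor p-\varepsilon w\rfloor,\qquad h=q-k .$$
Then $k/n$ converges to some $\beta\in(0,\alpha]$, and $(1/2-k/n)/\tau\to z+2\varepsilon\omega$. Proposition \ref{limit} and (\ref{pos}) give $\liminf\lambda_k>0$. For $j\ge k$ we have $L_{j+1}\ge\lambda_k\binom{n-1}{j}$, so by (\ref{betti})
$$\delta^N_q\ge\lambda_k(1-F_k/F_q).$$
For $h\le j\le q<n/2$,
$$\binom{n-1}{j-h}\Big/\binom{n-1}{j}=\prod_{i=0}^{h-1}\frac{j-i}{n-j+i}\le\prod_{i=0}^{h-1}\Big(1-\frac{2i}n\Big)\le e^{-h(h-1)/n}.$$
Hence $F_k/F_q\le e^{-h(h-1)/n}$. As $h/\sqrt n$ is bounded below, $\liminf\delta^N_q>0$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Here $w=p$ for large $n$. We have
$$L_{j+1}=\binom{n-1}{j}u_j+\binom{n-1}{j+1}v_{j-1},\qquad v_{-1}=0.$$
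By Lemma \ref{sparse}(ii) the second term is at most $\frac{4j}{n-2}\binom{n-1}{j}$. Moreover $\binom{n-1}{q}/F_q\to1$ uniformly in $q\le p$. Therefore
\begin{equation}\label{du}
\delta^N_q=u_q+o(1)\qquad\mbox{uniformly in }q\le p .
\end{equation}

Let $q=\lfloor(1-\varepsilon)p\rfloor$ and let $J$ be a uniformly chosen $q$-subset of $\{2,\dots,n\}$. By genericity, $J\cup\{1\}$ is long exactly when $t(J)\ge1$. Thus
$$u_q=\PP(t(J)\ge1),\qquad\E\,t(J)=\frac{qT_1}{n-1},\qquad{\rm Var}\,t(J)\le\frac{qT_2}{n-1}.$$
If (\ref{sparsecrit}) holds, Chebyshev's inequality gives $u_q\to0$. Universality follows from (\ref{du}) and the monotonicity of $u_q$.

Conversely, suppose that $u_q\to0$ for each $\varepsilon$. Pass to a subsequence along which $pT_1/n\to A_1$ and $pT_2/n\to A_2$, where $0\le A_2\le A_1\le\infty$. The variance of $t(J)$ is at most its mean, so $A_1=\infty$ would give $u_q\to1$. Hence $A_1<\infty$.

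Assume that $A_2>0$, and choose $\eta>0$ with $\eta A_1<A_2/2$. Since $T_2\le\eta T_1+|\{i;\ t_i>\eta\}|$, for large $n$ there is a set of $\lfloor A_2n/(3p)\rfloor$ indices with $t_i>\eta$. The number of them lying in $J$ is hypergeometric. As $p\to\infty$ and $n/p\to\infty$, it converges in law to a Poisson variable of mean $(1-\varepsilon)A_2/3$. It therefore exceeds $1/\eta$ with probability bounded below, contrary to $u_q\to0$.

So $A_2=0$, and $t(J)\to(1-\varepsilon)A_1$ in probability. This forces $(1-\varepsilon)A_1\le1$ for every $\varepsilon$, that is, $A_1\le1$.
\end{proof}

\section{Proofs of Theorems \ref{planar} and \ref{uniform}}

We use H\"oglund's Berry--Esseen theorem \cite{Ho}. In the setting of (\ref{var}), put $f=k/m\in(0,1)$ and $D^2=\sum(z_i-\bar z)^2>0$, and let $\Phi$ be the standard normal distribution function. Then, with an absolute constant $C$,
\begin{equation}\label{BE}
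\sup_x\Big|\PP\Big(\frac{z(J)-k\bar z}{D\sqrt{f(1-f)}}\le x\Big)-\Phi(x)\Big|\le\frac{C\sum|z_i-\bar z|^3}{D^3\sqrt{f(1-f)}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{uniform}]
Put $\chi=l_1/\sigma$. All implied constants are absolute. Since $|\delta^M_q|\le4$, we may assume $\chi\le1/10$. By (\ref{basic}), $\sigma\le\chi$ and $1/n\le l_1\le\chi^2$.

For $k\le n/3$, Chebyshev's inequality gives $\lambda_k=O(\sigma^2)$, and Lemma \ref{sparse}(i) gives $\lambda_k=O((k/n)^4)$. Taking the geometric mean, $(n/k)^2\lambda_k=O(\sigma)$. By (\ref{master}) this settles the case $q+2\le n/3$.

Let $q+2>n/3$. Apply (\ref{BE}) to the numbers $l_2,\dots,l_n$, with $k=q$ and with $k=q+2$. Their mean $\bar l$ is at most $1/n\le l_1$, and
$$D^2=\sigma^2-\frac n{n-1}\Big(l_1-\frac1n\Big)^2\in[\sigma^2/2,\sigma^2].$$
Both values of $f$ lie in $[1/4,3/4]$, so the error in (\ref{BE}) is $O(\chi)$. Writing $D_k=D\sqrt{f(1-f)}$, we obtain
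$$u_q-v_q=\Phi\Big(\frac{1/2-q\bar l-2\bar l}{D_{q+2}}\Big)-\Phi\Big(\frac{1/2-q\bar l-l_1}{D_q}\Big)+O(\chi).$$
The numerators differ by $O(l_1)$, and $D_{q+2}/D_q=1+O(1/n)$. Since $\Phi'(x)$ and $x\Phi'(x)$ are bounded, $u_q-v_q=O(\chi)$.

It remains to show that $(\rho_q-1)v_q=O(\chi)$. Put $\theta=1/2-(q+2)/n\ge-1/(2n)$. By (\ref{rho}), $\rho_q-1=O(|\theta|+1/n)$, which suffices if $\theta\le\sigma$. If $\theta>\sigma$, Chebyshev's inequality gives $v_q\le\sigma^2/\theta^2\le\sigma/\theta$, and the product is $O(\sigma+1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
As in \S\ref{proof1}, it suffices to consider deterministic sequences. Tameness is accommodated by adding $\sum_K2^{-K}\mathbf 1_{\ell\notin\Gamma_K}$ to $X_n$ in Lemma \ref{reduce}. It then means that, for each $K$, eventually $\ell\in\Gamma_K$.

In case (b), Lemma \ref{sparse}(iii) gives $\rho_qv_q=O((q+2)/n)$. By (\ref{du}), $\delta^M_q=\delta^N_q+o(1)$ uniformly in $q\le p$, and Theorem \ref{spatial}(b) applies.

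In case (a), suppose that the minimum tends to zero. Every subsequence has a further subsequence along which $nd_p/w\to0$ or $l_1/\sigma\to0$. The first possibility was treated in \S\ref{proof1}, and the second is covered by Theorem \ref{uniform}.

Now suppose that both quantities are bounded below along a subsequence, and apply Proposition \ref{far}. Since $\sigma\ge d_p$, the product $\sigma\sqrt n$ is bounded below. So $\tau=O(\sigma)$ by (\ref{basic}), and $y_1>0$. We shall find $\varepsilon>0$ and degrees $q\le p-\varepsilon w$ with $\liminf\delta^M_q>0$. There are three cases.

\emph{Case 1: $\tau_\infty=0$.} Then $\alpha=1/2$. Write $Z_{1/2}=y_1(\xi_1-1/2)+Z'$. For $x>z$ put $q=\lfloor n/2-xn\tau\rfloor$. Then $\rho_q\to1$, and $q\le p-\varepsilon w$ for small $\varepsilon$ and large $n$. By Proposition \ref{limit},
$$\liminf\delta^M_q\ge\PP\Big(Z'+\frac{y_1}2>x\Big)-\PP\Big(Z'-\frac{y_1}2\ge x\Big)=\PP\Big(|Z'-x|<\frac{y_1}2\Big).$$
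By (\ref{pos}), $\PP(Z'>z-y_1/2)>0$. Hence the right-hand side is positive for some $x>z$.

\emph{Case 2: $\tau_\infty>0$ and the sequence is tame.} Then $s=\sum x_i\le1/2$. Put $g(\beta)=1/2-(1-\beta)(1-s)$. We have $g(0)\le0$, and $g(\alpha)>0$ by (\ref{macro}). Choose $\beta\in(0,\alpha)$ with $0<g(\beta)<x_1$, and put $q=\lfloor\beta n\rfloor$. For a uniformly chosen set $J$ of size $q+1$ or $q+2$, Proposition \ref{limit} shows that $\ell(J)-1/2$ converges in law, jointly with $\mathbf 1_{1\in J}$, to
$$g(\beta)-\sum x_i(1-\xi_i).$$
This is negative when $\xi_1=0$, so $v_q\to0$. It is positive when $\xi_1=\dots=\xi_K=1$ for a suitable $K$, so $\liminf u_q>0$. As $\rho_q$ is bounded, $\liminf\delta^M_q>0$.

\emph{Case 3: $\tau_\infty>0$ and $\alpha=1/2$.} Here $w\to\infty$ and $w=o(n)$. Since $v_q$ is monotone and bounded, we can choose $q\in[p-2w,p-w]$ with $v_q-v_{q-1}\to0$. Let $J$ be a uniformly chosen set of size $k=q+1$. Let $c_i$ be the covariance of the indicators of the events ``$i\in J$'' and ``$J$ is long''. Exchanging $i$ with $1$ shows that $c_i\le c_1$. Therefore
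$$c_1\ge\sum l_ic_i=\E\Big[\Big(\ell(J)-\frac kn\Big)\mathbf 1_{\ell(J)>1/2}\Big]\ge\E\Big(\ell(J)-\frac kn\Big)_+-\Big(\frac12-\frac kn\Big).$$
The right-hand side tends to $\tau_\infty\E(Z_{1/2})_+>0$. On the other hand $c_1=\frac kn(1-\frac kn)(u_q-v_{q-1})$. Since $\rho_q\to1$, we conclude that $\liminf\delta^M_q>0$.
\end{proof}

\section{Proofs of Theorem \ref{expo} and Corollary \ref{linear}}

Under $\mu_n$ the unordered lengths are the spacings of $n-1$ independent uniform points of $[0,1]$. So for a fixed $k$-set $J$, in the original numbering of the bars,
\begin{equation}\label{beta}
\mu_n(\ell(J)>s)=\sum_{j<k}\binom{n-1}{j}s^j(1-s)^{n-1-j}.
\end{equation}
This is another form of the volume formula in \cite[\S3]{F}. For the ordered lengths it implies
\begin{equation}\label{top}
\mu_n(l_1+\dots+l_K>s)\le\binom nKF_{K-1}(1-s)^{n-K}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{expo}{\rm(a)}]
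Use (\ref{beta}) and the identity $\binom nk=F_k-F_{k-2}$, where $F_{-1}=0$. They give
\begin{equation}\label{EL}
\int L_k\,d\mu_n=2^{1-n}\binom nkF_{k-1}=2^{1-n}(F_kF_{k-1}-F_{k-1}F_{k-2}).
\end{equation}
The sum over $1\le k\le p+1$ telescopes to $2^{1-n}F_pF_{p+1}$. Since $2^{n-1}-F_{p+1}=F_{n-3-p}$, this proves (\ref{exact}).

Let $X$ be either $F_p-b_{2p}(N_\ell)$ or $\binom{n-1}{p}-b_p(M_\ell)$. By (\ref{betti}), $|X|\le L_1+\dots+L_{p+2}$, and this sum vanishes outside $\Lambda_{p+2}$. For any density we obtain
\begin{equation}\label{nonas}
\E|X|\le2^{1-n}F_{p+1}F_{p+2}\,\sup_{\Lambda_{p+2}}f_n .
\end{equation}
For fixed $p$ this contains (\ref{farber}). For $p\le\alpha n$ the entropy bound for binomial sums gives $F_{p+2}=O(e^{nH(\alpha)})$, and the upper bounds follow.

For the converse let $p=\lfloor\alpha n\rfloor$. We claim that
\begin{equation}\label{lowX}
\int X\,d\mu_n\ge(1-o(1))\int L_{p+1}\,d\mu_n=2^{-n}e^{2nH(\alpha)+o(n)} .
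\end{equation}
In the spatial case $X\ge L_{p+1}$. In the planar case $X=L_{p+1}-L'_{p+1}-L'_{p+2}$, where $L'_k$ counts the long $k$-sets which miss the longest bar.

Fix a set $J$ of size $k\in\{p+1,p+2\}$ in the original numbering. Under $\mu_n$, the number $\ell(J)$ and the normalized restrictions of $\ell$ to $J$ and to its complement are independent. The two restrictions are uniform on simplices, so their largest coordinates are asymptotic in probability to $(\log n)/k$ and $(\log n)/(n-k)$. Since $\alpha<1/2$, conditionally on $\ell(J)>1/2$ the longest bar lies in $J$ with probability tending to one. Thus $\int L'_k\,d\mu_n=o(\int L_k\,d\mu_n)$. By (\ref{EL}) the integrals of $L_{p+1}$ and $L_{p+2}$ have the same order, and (\ref{lowX}) follows.

Let $U=\{X>0\}$. If $\mu_n(U)\ge b^{-n}$, take for $\nu_n$ the measure $\mu_n$ conditioned on $U$. Then $\E X\ge1$, because $X$ is an integer. Otherwise take $f_n=b^n\mathbf 1_U+1-b^n\mu_n(U)$. Then $\E X\ge b^n\int X\,d\mu_n\ge a^ne^{-o(n)}$. In both cases $f_n\le2b^n$.
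\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}{\rm(b)}]
Let $\alpha<1-b/2$. Choose $s\in(0,1)$ with $b(1-s)<1$ and $s+\alpha(1-s)<1/2$. Let $K=\lceil\eta n\rceil$. If $\eta>0$ is small enough, (\ref{top}) shows that the event $l_1+\dots+l_K>s$ has exponentially small $\nu_n$-measure. The relative errors are bounded, so we may discard this event.

Let $z_i=0$ for $i\le K$ and $z_i=l_i\le1/K$ for $i>K$. For a uniformly chosen set $J$ of size $k\le\alpha n+2$,
$$\ell(J)\le s+\frac kn(1-s)+z(J)-\E\,z(J)\le\frac12-c+z(J)-\E\,z(J),$$
where $c>0$ is fixed and $n$ is large. Hoeffding's inequality for sampling without replacement \cite{Hoe} states that $\PP(z(J)-\E\,z(J)\ge c)\le\exp(-2c^2K^2/k)$ for numbers $z_i\in[0,1/K]$. Hence $\lambda_k\le e^{-2c^2\eta^2n}$, and (\ref{master}) proves the first assertion.

If $\alpha\ge1-b/2$, then $b>1$. Let $\nu_n$ be the law of
\begin{equation}\label{example}
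\ell=(1-1/b)(1,0,\dots,0)+\ell'/b,
\end{equation}
where the unordered vector $\ell'$ has law $\mu_n$. The density is at most $b^{n-1}$, and the first bar is the longest with probability tending to one.

A set $J$ missing the first bar is long when $\ell'(J)>b/2$. A set containing it is long when $\ell'(J)>1-b/2$. For $|J|=\alpha n+O(1)$, apply the central limit theorem to (\ref{beta}). The probability of the first event tends to $0$. That of the second tends to $1$ if $\alpha>1-b/2$, and to $1/2$ if $\alpha=1-b/2$. By (\ref{betti}), $\E\,\delta^M_p$ tends to $1$ or $1/2$ respectively. The same holds for $\E\,\delta^N_p$, because the weights $\binom{n-1}{j}/F_p$ decay geometrically in $p-j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
(i) For $p=\lfloor\alpha n\rfloor$ the ratio $n/w$ is bounded. By (\ref{basic}) one always has
\begin{equation}\label{mind}
\min\{nd_p/w,\ l_1/\sigma\}\ge d_p .
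\end{equation}
So the criteria of Theorems \ref{spatial}(a) and \ref{planar}(a) both say that $d_p\to0$ in probability. Define $s_\alpha$ by $(1-\alpha)(1-s_\alpha)=1/2$. We apply Lemma \ref{reduce} to $d_p$ and $\sum_K2^{-K}(l_1+\dots+l_K-s_\alpha)_+$. It remains to check, for deterministic vectors, that $d_p\to0$ if and only if $\limsup(l_1+\dots+l_K)\le s_\alpha$ for all $K$.

If the $K$ largest coordinates of $\gamma\in\Gamma_p$ have sum $s$, then $s+(1-s)\frac{p-K}{n-K}<1/2$, so $s\le s_\alpha+o(1)$. This gives one implication. If $d_p$ does not tend to zero, Proposition \ref{far} applies to a subsequence, with $\tau_\infty>0$. Then (\ref{macro}) gives $\sum x_i>s_\alpha$.

(ii) The condition means that $s(\nu)=0$. So the spatial statement follows from (i), and so does $d_{\lfloor\alpha n\rfloor}\to0$ in probability, which suffices in the plane. Conversely, suppose that $M$-universality holds for all $\alpha<1/2$. By a diagonal argument it holds below some $p$ with $p/n\to1/2$. Theorem \ref{planar} and (\ref{mind}) give $d_p\to0$ in probability. Hence $d_{\lfloor\alpha n\rfloor}\to0$ in probability for every $\alpha<1/2$, and $s(\nu)=0$.

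(iii) The event $l_1+\dots+l_K>s$ lies in $\Lambda_P$ when $P\ge K/(2s)$. By (\ref{top}) its probability tends to zero if $b(1-s)<1$, where $b$ is the constant belonging to $P$. Taking $P=2K$ and $s<1/2$ close to $1/2$ proves tameness. The case $K=1$ shows that $T_2\le T_1\le1/(1/2-s)$ with probability tending to one, which gives (\ref{sparsecrit}). If $b$ does not depend on $P$, we get $s(\nu)\le1-1/b$, and (i) applies.
\end{proof}

\section{Total Betti numbers}\label{total}

Let $B$ denote the sum of all Betti numbers. Farber \cite[\S8]{F} asked for the averages of $B(M_\ell)$ and $B(N_\ell)$. For the first he proposed the asymptotic value $2^{n-1}(1-\sqrt{2/(\pi n)})$.

\begin{theorem}\label{tot}
There are absolute constants $c,C>0$ such that for every generic $\ell$
\begin{equation}\label{totM}
c\,\frac{l_1}{\|\ell\|}\le1-\frac{B(M_\ell)}{2^{n-1}}\le C\,\frac{l_1}{\|\ell\|}.
\end{equation}
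Consequently $\E\,B(M_\ell)\sim2^{n-1}$ if and only if $l_1/\|\ell\|\to0$ in probability. In that case
\begin{equation}\label{totN}
\E\,B(N_\ell)=\frac{2^{n-1}}{\sqrt{2\pi}}\Big(\E\,\|\ell\|^{-1}+o(\sqrt n)\Big).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\ell$, let $\epsilon_i=\pm1$ be independent fair signs, and put $W=\sum\epsilon_il_i$ and $V=\sum\epsilon_i$. The number $B(M_\ell)=2\sum a_j$ is twice the number of short sets containing $1$. Hence
$$1-2^{1-n}B(M_\ell)=\PP\Big(\Big|\sum_{i\ge2}\epsilon_il_i\Big|<l_1\Big).$$
This is the probability that reversing $\epsilon_1$ changes the sign of $W$. It is the largest influence of a variable on the halfspace $\{W>0\}$. For a halfspace of measure $1/2$, the largest influence lies between two absolute multiples of the largest coefficient divided by the Euclidean norm of the coefficients \cite[Theorem 1.4]{KK}. (The lower bound in this case goes back to \cite{MORS}.) This is (\ref{totM}).

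The expression for $b_{2q}(N_\ell)$ in (\ref{betti}) vanishes for $q=n-2$ and $q=n-1$. Summing it over $0\le q\le n-1$, and using that there are $2^{n-1}$ long sets, we find
\begin{equation}\label{infl}
B(N_\ell)=\sum_{J\ {\rm long}}\Big(|J|-\frac{n+1}2\Big)=2^{n-2}\big(\E[V\,{\rm sgn}\,W]-1\big).
\end{equation}
Consider vectors with $l_1/\|\ell\|\to0$, and a subsequence along which $(\sqrt n\|\ell\|)^{-1}\to r\in[0,1]$. By the central limit theorem, $(V/\sqrt n,W/\|\ell\|)$ converges in law to a pair of standard normal variables, jointly Gaussian with correlation $r$. As $\E V^2=n$, it follows that $n^{-1/2}\E[V\,{\rm sgn}\,W]\to r\sqrt{2/\pi}$. Thus the bounded quantity
$$n^{-1/2}\big|\E[V\,{\rm sgn}\,W]-\sqrt{2/\pi}\,\|\ell\|^{-1}\big|$$
tends to zero whenever $l_1/\|\ell\|$ does. Lemma \ref{reduce} now gives (\ref{totN}).
\end{proof}

The proposed value fails even to leading order for the admissible sequence (\ref{example}), where $l_1\ge1-1/b$. For $\mu_n$ one has $nl_1/\log n\to1$ and $n\|\ell\|^2\to2$ in probability. The leading term is then correct, but the relative deficit is at least of order $n^{-1/2}\log n$. This also shows that the bound in Theorem \ref{uniform} has the right order for $\mu_n$-typical vectors.

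\begin{corollary}\label{iid}
Let the lengths, before normalization, be independent copies of a positive random variable $X$ without atoms.

{\rm(i)} Either kind of universality holds below $\lfloor\alpha n\rfloor$ for all $\alpha<1/2$ if and only if $\E[X\mathbf 1_{X\le x}]$ is slowly varying as $x\to\infty$.

{\rm(ii)} The following are equivalent: $\E\max_{q\le(n-3)/2}|\delta^M_q|\to0$; \ $\E\,B(M_\ell)\sim2^{n-1}$; \ $\E[X^2\mathbf 1_{X\le x}]$ is slowly varying.

{\rm(iii)} If $\E X^2<\infty$, then $\E\,B(N_\ell)\sim2^{n-1}\sqrt{n/(2\pi)}\cdot\E X/\sqrt{\E X^2}$.
\end{corollary}

\begin{proof}
O'Brien \cite{OB} proved that the maximum of $n$ independent copies of a positive variable, divided by their sum, tends to zero in probability if and only if the truncated mean is slowly varying. With Corollary \ref{linear}(ii) this gives (i). Applied to $X^2$ and combined with Theorem \ref{tot}, it shows that the last two conditions in (ii) are equivalent.

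The first condition in (ii) implies the second by summation and duality. For the converse, choose $x<x'$ such that $\PP(X<x)$ and $\PP(X>x')$ exceed $1/3$. With probability tending to one, at least $n/3$ samples lie below $x$ and at least $n/3$ lie above $x'$. Whatever the sample mean is, $|nl_i-1|\ge(x'-x)/(x'+x)$ on one of these two groups. So $\sigma\sqrt n$ is bounded below and $\|\ell\|=O(\sigma)$, and Theorem \ref{uniform} applies.

Part (iii) follows from (\ref{totN}) and the law of large numbers.
\end{proof}

The arXiv version of \cite{DM} gives $n2^{n-2}$ in place of the value in (iii). That value cannot be correct, since (\ref{infl}) implies $B(N_\ell)\le2^{n-2}\sqrt n$ for every generic $\ell$.

\section{Some open questions}

Theorem \ref{planar} does not give a criterion for sequences which are not tame when $p/n$ stays away from $1/2$. A few bars may then carry more than half of the perimeter, and the terms $u_q$ and $\rho_qv_q$ may both be substantial in all degrees considered. We do not know whether they can cancel throughout a range $q\le\alpha n$. If they cannot, Theorem \ref{planar}(a) holds without its initial assumption.

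Theorem \ref{expo} determines the best exponential rate for the absolute error. For the relative error it determines the range of exponential decay, but not the rate. It would be interesting to compute this rate as a function of $\alpha$ and $b$.

\end{document}
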